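# Regular quantizations of certain holomorphic bundles without curvature computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Z. Feng's classification of the regular quantizations of certain Hermitian holomorphic vector bundles and their ball subbundles. The Bergman function expansion and the computation of the curvature tensor are replaced by Taylor's formula for Bernstein-type operators in one real variable. The same argument applies to sums of copies of a positive line bundle over a Fano manifold. Finally, we show by an example that the leading term of the Bergman function expansion is needed to fix one constant in the classification.

## 1. Introduction and main results

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a complex manifold $M$ of dimension $n$, with Kähler form $\omega=c_1(L,h)$ and Kähler metric $g$. For an integer $m$, let $\mathcal H^2_m(M)$ be the space of holomorphic sections of $L^m$ that are square integrable against $\omega^n/n!$. The *Bergman function* is
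$$\epsilon_{mg}=\sum_j h^m(s_j,s_j),$$
where $\{s_j\}$ is an orthonormal basis of $\mathcal H^2_m(M)$; an empty sum is $0$. The quantization $(L,h)$ is *regular* if $\epsilon_{mg}$ is a positive constant for every large $m$. Homogeneous examples are due to Cahen–Gutt–Rawnsley [3] and Loi–Mossa [13]. The Simanca metric is a nonhomogeneous example, by Aghedu–Loi [1].

Regular quantizations are usually studied through the expansion
$$\epsilon_{mg}\sim m^n+a_1m^{n-1}+a_2m^{n-2}+\cdots .\tag{1.1}$$
It was proved by Catlin [4] and Zelditch [17] for compact $M$, and by Ma–Marinescu [16, Theorem 6.1.1] for complete metrics with Ricci curvature bounded below. Lu [15] expressed $a_1$ and $a_2$ in terms of curvature.

Z. Feng [7] used (1.1) to classify the regular quantizations of the bundles defined below. His proof rests on formulas from [6] for the scalar curvature, its Laplacian, and the norms of the Ricci and curvature tensors. Loi–Mossa–Zuddas [14] treat radial metrics on surfaces by a related method. The proof given here needs none of these formulas.

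Let $(L_0,h_0)$ be a positive line bundle over a connected complex manifold $M_0$ of dimension $d\ge1$, with Kähler form $\omega_0$ and metric $g_0$. Fix $r\geq1$ and put $n=d+r$. Let $M$ be one of
$$B(L_0^{*\oplus r})=\{v\in L_0^{*\oplus r}:\rho(v)<1\},\qquad L_0^{*\oplus r},\qquad L_0^{\oplus r},$$
where $\rho$ is the squared norm induced by $h_0$, and let $p:M\to M_0$ be the projection. Given a smooth real function $F$ on the range of $\rho$ with $F(0)=0$, set
$$L=p^*L_0,\qquad h_F=e^{-F(\rho)}p^*h_0,\qquad \omega_F=c_1(L,h_F).$$
We assume throughout that $\omega_F>0$, and write $g_F$ for its metric.

**Theorem 1.1.** *Suppose that the fibre metric of $g_F$ is complete, and let $m_1$ be a positive integer.*

(I) *On $M=B(L_0^{*\oplus r})$, the functions $\epsilon_{mg_F}$ are positive constants for all $m\ge m_1$ if and only if, for some $\kappa>0$ and all $m\ge m_1$,*
$$F=-\frac1A\log(1-\rho),\quad \epsilon_{mg_0}=\kappa\,(m+r-nA),\quad \epsilon_{mg_F}=\kappa\prod_{j=1}^n(m-jA),\quad m_1>nA>0$$
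*when $d=1$, and*
$$F=-\log(1-\rho),\quad \epsilon_{mg_0}=\kappa\prod_{j=1}^d(m-j),\quad \epsilon_{mg_F}=\kappa\prod_{j=1}^n(m-j),\quad m_1>n$$
*when $d>1$.*

(II) *On $M=L_0^{*\oplus r}$, they are positive constants for all $m\ge m_1$ if and only if, for some $\kappa,c>0$ and all $m\ge m_1$,*
$$d=1,\qquad F=c\rho,\qquad \epsilon_{mg_0}=\kappa\,(m+r),\qquad \epsilon_{mg_F}=\kappa\,m^{1+r}.$$

*In both parts, $\kappa=1$ if $\epsilon_{mg_0}/m^d\to1$ at one point of $M_0$, or if $\epsilon_{mg_F}/m^n\to1$ at one point of $M$.*

**Remark 1.1.** In [7], the expansion (1.1) is taken as given on both $M$ and $M_0$. In that setting $\kappa=1$, and Theorem 1.1 is the main theorem [7, Theorem 1.1]. Two further hypotheses made there are not needed:

(i) $\mathcal H^2_m(M_0)\neq\{0\}$ for all $m$ greater than some $m_0$;

(ii) $M_0$ has a dense open contractible subset with analytic complement.

The inequality $m_1>m_0$ in [7] is obtained by enlarging $m_1$.

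The method also gives a version of the second theorem of [7].

**Theorem 1.2.** *Let $M_0$ be compact, with $c_1(M_0)>0$ if $d>1$, and let $M=L_0^{\oplus r}$. If $(L,h_F)$ is regular, then $F=\log(1+c\rho)$ with $c>0$, and $(M_0,L_0)\cong(\mathbb{CP}^d,\mathcal O(1))$. In particular $M\cong\mathbb{CP}^n\setminus\mathbb{CP}^{r-1}$.*

**Remark 1.2.** The hypotheses of [7, Theorem 1.2] include (ii) and a regular quantization of a Kähler extension of $\omega_F$ to $\mathbb P(L_0^{\oplus r}\oplus\mathcal O)$. They imply ours. Indeed, (ii) makes $M$ simply connected, so the quantization restricts to $(L,h_F)$, and removing a divisor does not change Bergman functions. However, the resulting form $\omega_F$ degenerates along the divisor at infinity, and the projective bundle becomes $\mathbb{CP}^n$ only after that divisor is contracted. For this reason we state the result on $M$.

The constant $\kappa$ cannot be removed from Theorem 1.1 by (i) and (ii) alone.

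**Proposition 1.3.** *There is a base $(M_0,L_0,h_0)$ with $d=2$, satisfying* (i) *and* (ii)*, for which the formulas of Theorem 1.1*(I) *hold with $\kappa=1/2$.*

The idea of the proof is as follows. When $\epsilon_{mg_F}$ is constant, its components of degree $k=0,1,\dots$ along a fibre form a probability distribution, whose moments follow from a one-line recursion. The integral of each component over the fibre is also known. Comparing these two facts determines $F$.

Several ingredients come from earlier work. The variables $x,\varphi$ below are those of Hwang–Singer [9]. Lemma 2.1 is the Forelli–Rudin–Ligocka formula [12]. That formula, the beta integrals of Lemma 2.4, and the idea of excluding the poles of $\varphi$ all appear in [7]. The moment recursion is classical for exponential operators (Ismail–May [10]). Bernstein polynomials were linked to Bergman kernels by Hörmander [8] and Zelditch [18]; see also R. Feng [5]. In particular, Zelditch integrates their expansion and compares it with a Riemann sum. Our contribution is to use such a comparison, with no input from (1.1), to obtain the two equations (2.7) that determine the metric.

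Section 2 contains the common part of the argument. Sections 3, 4 and 5 prove Theorem 1.1, Theorem 1.2 and Proposition 1.3.

## 2. Regular quantizations of vector bundles and their ball subbundles

Put $\lambda=1$ in the situation of Theorem 1.1, and $\lambda=-1$ if $M=L_0^{\oplus r}$. A local holomorphic frame of $L_0$ with squared norm $e^{-\phi}$ gives fibre coordinates $w\in\mathbb C^r$ in which
$$\rho=e^{\lambda\phi}\|w\|^2,\qquad \omega_F=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\big(\phi+F(\rho)\big).$$
Choose the frame so that $\phi$ and $d\phi$ vanish at a given point. Along the fibre over that point,
$$\omega_F=(1+\lambda\rho F')\,\omega_0+\frac{\sqrt{-1}}{2\pi}\sum_{i,j}(F'\delta_{ij}+F''\bar w_iw_j)\,dw_i\wedge d\bar w_j.\tag{2.1}$$

The matrix in (2.1) has the radial eigenvalue $(\rho F')'$, and its other $r-1$ eigenvalues equal $F'$. Hence $x=\rho F'(\rho)$ maps the range of $\rho$ diffeomorphically onto an interval $[0,b)$, $b\le\infty$, on which $1+\lambda x>0$. Also $c:=F'(0)>0$.

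From now on $x$ is the independent variable, and primes denote $d/dx$. Put
$$\varphi=\rho\frac{dx}{d\rho},\qquad Q=(1+\lambda x)^dx^{r-1},\qquad I_{m,k}=\int_0^b\rho^ke^{-mF}Q\,dx\in(0,\infty].$$
The function $\varphi$ is smooth on $[0,b)$ and positive on $(0,b)$, and
$$\varphi\rho'=\rho,\qquad \varphi F'=x,\qquad \varphi(0)=0,\qquad\varphi'(0)=1.\tag{2.2}$$

**Lemma 2.1.** *With the convention $1/\infty=0$,*
$$\epsilon_{mg_F}=e^{-mF}\sum_{k\ge0}\frac{(k+r-1)!}{k!}\,\frac{\epsilon_{(m+\lambda k)g_0}}{I_{m,k}}\,\rho^k .$$

*Proof.* By (2.1), the measure $\omega_F^n/n!$ is the product of $\omega_0^d/d!$, $Q\,dx/(r-1)!$ and the invariant probability measure on the unit sphere of the fibre. On that sphere the monomials $w^\alpha$ are orthogonal, with squared norms $(r-1)!\,\alpha!/(|\alpha|+r-1)!$.

Expand a holomorphic section of $L^m$ along the fibres as $s=\sum_\alpha s_\alpha w^\alpha$. Each $s_\alpha$ is a global holomorphic section of $L_0^{m+\lambda|\alpha|}$, and
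$$\|s\|^2=\sum_\alpha\frac{\alpha!\,I_{m,|\alpha|}}{(|\alpha|+r-1)!}\,\|s_\alpha\|^2 .$$
Thus $\mathcal H^2_m(M)$ is the orthogonal sum of the spaces $\mathcal H^2_{m+\lambda|\alpha|}(M_0)\,w^\alpha$ with $I_{m,|\alpha|}<\infty$. Sum over orthonormal bases of these spaces and use $\sum_{|\alpha|=k}|w^\alpha|^2/\alpha!=\|w\|^{2k}/k!$. ∎

The next lemma takes the place of the curvature computation.

**Lemma 2.2.** *Suppose that for every $m\ge m_1$ we have $e^{mF}=\sum_k\gamma_{m,k}\rho^k$ on $[0,b)$, where $\gamma_{m,k}\ge0$, and $I_{m,k}<\infty$ whenever $\gamma_{m,k}>0$. Then $I_{m,k}<\infty$ for $m\geq m_1$ and $k<mb$. Moreover, for $f\in C_c^\infty(0,b)$,*
$$\sum_{k<mb} f\Big(\frac km\Big)\gamma_{m,k}I_{m,k}=\int_0^bf\cdot\Big(Q+\frac{(Q\varphi)''}{2m}+\frac{W'''}{24m^2}\Big)dx+O(m^{-3}),\tag{2.3}$$
*where $W=3Q'\varphi^2+2Q\varphi\varphi'$.*

*Proof.* The functions $q_k=\gamma_{m,k}\rho^ke^{-mF}$ are nonnegative with sum $1$. By (2.2), $\varphi q_k'=(k-mx)q_k$. Since power series may be differentiated termwise, the moments $\mu_j=\sum_k(k/m-x)^jq_k$ satisfy
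$$\mu_0=1,\qquad\mu_1=0,\qquad \mu_{j+1}=\frac{\varphi}{m}\,(\mu_j'+j\mu_{j-1}).$$
They are therefore polynomials in $1/m$ with coefficients smooth on $[0,b)$, and
$$\mu_2=\frac\varphi m,\qquad\mu_3=\frac{\varphi\varphi'}{m^2},\qquad\mu_4=\frac{3\varphi^2}{m^2}+O(m^{-3}),\qquad \mu_5,\mu_6=O(m^{-3}).$$
Taylor's formula at $x$, with remainder of order six, gives
$$B_mf:=\sum_kf\Big(\frac km\Big)q_k=f+\frac{\varphi f''}{2m}+\frac1{m^2}\Big(\frac{\varphi\varphi'f'''}{6}+\frac{\varphi^2f''''}{8}\Big)+O(m^{-3}),\tag{2.4}$$
uniformly on compact subsets of $[0,b)$.

Near $b$ we use Chernoff's bound. Take any $a\in(0,b)$ with $\operatorname{supp}f\subset(0,a)$, and let $\theta$ be the constant multiple of $\rho^ae^{-F}$ with $\theta(a)=1$. Since $\varphi\theta'=(a-x)\theta$, it decreases strictly on $[a,b)$. On that interval, the ratio of $\rho^ke^{-mF}$ to its value at $a$ is at most $\theta^m$ if $k\le ma$, and at least $\theta^m$ if $k\ge ma$.

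As $\mu_1(a)=0$ for $m=m_1$, some $k\ge m_1a$ has $\gamma_{m_1,k}>0$, hence $I_{m_1,k}<\infty$. The lower bound gives $\int_a^b\theta^{m_1}Q\,dx<\infty$. The upper bound then gives $I_{m,k}<\infty$ for $k\le ma$, which proves the first assertion. It also gives $|B_mf|\le\theta^m\max|f|$ on $[a,b)$. Thus, for fixed $\tilde a\in(a,b)$, the integral $\int_{\tilde a}^b|B_mf|\,Q\,dx=O(\theta(\tilde a)^m)$ is exponentially small.

The left side of (2.3) equals $\int_0^b(B_mf)\,Q\,dx$. Insert (2.4) on $[0,\tilde a]$ and integrate by parts, noting that $3(Q\varphi^2)'-4Q\varphi\varphi'=W$. ∎

**Theorem 2.3.** *If $(L,h_F)$ is regular, then $\varphi=x+Ax^2$ for a real constant $A$, and $A=\lambda$ when $d>1$.*

*Proof.* Let $\epsilon_{mg_F}=C_m>0$ for $m\ge m_1$, and let $e_l$ be the value of $\epsilon_{lg_0}$ at a fixed point of $M_0$. By Lemma 2.1, the hypotheses of Lemma 2.2 hold with
$$\gamma_{m,k}=\frac{(k+r-1)!}{k!}\,\frac{e_{m+\lambda k}}{C_mI_{m,k}}.\tag{2.5}$$

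*Step 1: the growth of $e_m$ and $C_m$.* The first two Taylor coefficients of $e^{mF}$ are $\gamma_{m,0}=1$ and $\gamma_{m,1}=mc$. So $e_m>0$, the integrals $I_{m,0}$ and $I_{m,1}$ are finite, and
$$C_m=\frac{(r-1)!\,e_m}{I_{m,0}},\qquad \frac{e_{m+\lambda}}{e_m}=\frac{mc\,I_{m,1}}{r\,I_{m,0}}.\tag{2.6}$$

With $F$ as the variable of integration, $\rho^kQ\,dx=c^{-k}F^{k+r-1}u_k(F)\,dF$, where $u_k$ is smooth and $u_k(0)=1$. Integrating the Taylor expansion of $u_k$ against $e^{-mF}$ (Watson's lemma) shows, for $k=0,1$, that
$$\frac{c^km^{k+r}I_{m,k}}{(k+r-1)!}$$
has a full asymptotic expansion in powers of $1/m$, with constant term $1$. By (2.6), $\log e_{m+1}-\log e_m$ has such an expansion with constant term $0$.

We can therefore choose real numbers $\delta,t_1,t_2$ so that the successive differences of
$$\log e_m-\delta\log m-t_1m^{-1}-t_2m^{-2}$$
are $O(m^{-4})$. This sequence then converges, with error $O(m^{-3})$. Together with (2.6), this gives constants $\kappa>0$, $\alpha_i$, $\beta_i$ such that
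$$e_m=\kappa m^\delta\Big(1+\frac{\alpha_1}m+\frac{\alpha_2}{m^2}+O(m^{-3})\Big),\qquad \frac1{C_m}=\frac{1}{\kappa m^{\delta+r}}\Big(1+\frac{\beta_1}m+\frac{\beta_2}{m^2}+O(m^{-3})\Big).$$

*Step 2: two equations for $\varphi$.* Write $y=1+\lambda x$. For $x=k/m$ in a compact subset of $(0,b)$, we have $m+\lambda k=my$, and (2.5) gives, uniformly,
$$\begin{aligned}m\gamma_{m,k}I_{m,k}&=y^\delta\Big(1+\frac{\alpha_1}{my}+\frac{\alpha_2}{m^2y^2}\Big)\Big(1+\frac{\beta_1}m+\frac{\beta_2}{m^2}\Big)\prod_{j=1}^{r-1}\Big(x+\frac jm\Big)+O(m^{-3})\\&=y^\delta x^{r-1}+\frac{y^{\delta-1}P_1(x)}m+\frac{y^{\delta-2}P_2(x)}{m^2}+O(m^{-3}).\end{aligned}$$
Here $P_1,P_2$ are polynomials and $\deg P_1\le r$.

Substitute this into (2.3). For smooth compactly supported $u$, the Euler–Maclaurin formula gives $\frac1m\sum_ku(k/m)=\int u\,dx+O(m^{-3})$. Since $f$ is arbitrary, comparing the coefficients of $1$, $m^{-1}$ and $m^{-2}$ yields $\delta=d$ and
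$$(Q\varphi)''=2y^{d-1}P_1,\qquad W'''=24\,y^{d-2}P_2.\tag{2.7}$$

*Step 3: $\varphi$ has no pole.* By the first equation, $Q\varphi$ is a polynomial of degree at most $n+1=\deg Q+2$. So $\varphi$ is a rational function which is $O(x^2)$ at infinity, and (2.7) holds as an identity of rational functions. Since $\varphi(0)=0$, the only possible finite pole of $\varphi$ is at $y=0$.

Let $\nu\ge-d$ be the order of vanishing of $\varphi$ at $y=0$. In the product
$$W=Q\varphi^2\Big(3\frac{Q'}Q+2\frac{\varphi'}\varphi\Big),$$
the last factor has a simple pole there, with residue $3d+2\nu>0$. Hence $W$ has order exactly $d+2\nu-1$. If this were negative, $W'''$ would have a pole of order at least four, contrary to (2.7). Therefore
$$d+\nu\ge\frac{d+1}2.$$

If $d=1$, this says $\nu\ge0$. If $d>1$, then $Q\varphi$ has order $d+\nu\ge2$, so $(Q\varphi)''$ has order exactly $d+\nu-2$. By (2.7) this is at least $d-1$, that is, $\nu\ge1$.

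In both cases $\varphi$ is a polynomial of degree at most two, and (2.2) gives $\varphi=x+Ax^2$. For $d>1$ it vanishes at $y=0$, so $A=\lambda$. ∎

When $\varphi=x+Ax^2$, integrating (2.2) gives
$$c\rho=\frac{x}{1+Ax},\qquad F=\frac1A\log(1+Ax)=-\frac1A\log(1-Ac\rho),\tag{2.8}$$
with $F=x=c\rho$ if $A=0$. Define
$$T(m)=\prod_{j=1}^n(m-jA),\qquad E(m)=\begin{cases}m+\lambda r-nA,&d=1,\\ \prod_{j=1}^d(m-j\lambda),&d>1.\end{cases}$$

**Lemma 2.4.** *Let $\varphi=x+Ax^2$, with $A=\lambda$ if $d>1$, and suppose that $(0,b)=\{x>0:1+Ax>0\}$. If $m>nA$ and $m+kA>0$, then*
$$c^kI_{m,k}=\frac{(k+r-1)!\;E(m+\lambda k)}{T(m)\prod_{j=0}^{k-1}(m+jA)}.$$

*Proof.* By (2.8), $c^kI_{m,k}=\int_0^bx^{k+r-1}(1+\lambda x)^de^{-(m+kA)F}dx$. Euler's beta integral, or the gamma integral if $A=0$, gives
$$\int_0^bx^le^{-uF}dx=\frac{l!}{\prod_{j=1}^{l+1}(u-jA)}$$
whenever all factors in the denominator are positive. For $d=1$, apply this to the two terms of $1+\lambda x$. For $d>1$, apply it once, using $(1+\lambda x)^d=e^{dAF}$. ∎

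## 3. Proof of Theorem 1.1

Here $\lambda=1$. Suppose that $\epsilon_{mg_F}=C_m>0$ for all $m\ge m_1$. By Theorem 2.3, $\varphi=x+Ax^2$, with $A=1$ if $d>1$.

By (2.1), the length of a radius of the fibre is a constant multiple of $\int_0^b dx/\sqrt{\varphi}$. The zeros of $\varphi$ are simple, so completeness forces $b=\infty$, and hence $A\ge0$. By (2.8), the range of $\rho$ is $[0,1/(Ac))$. For the ball bundle this means $Ac=1$ and $F=-\frac1A\log(1-\rho)$. For the whole bundle it means $A=0$, so $d=1$ and $F=c\rho$.

Moreover $m_1>nA$. This is trivial for $A=0$. For $A>0$ it holds because $I_{m_1,0}$ is finite, while its integrand is comparable to $x^{n-1-m_1/A}$ at infinity.

For both implications we may now assume that $F$ is one of the functions in the theorem and that $m_1>nA$. The Taylor coefficients of $e^{mF}$ are then
$$\gamma_{m,k}=\frac{c^k}{k!}\prod_{j=0}^{k-1}(m+jA)>0,$$
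and Lemmas 2.1 and 2.4 give, for $m\ge m_1$,
$$\frac{\epsilon_{mg_F}}{T(m)}\sum_k\gamma_{m,k}\,\rho^k=\sum_k\frac{\epsilon_{(m+k)g_0}}{E(m+k)}\,\gamma_{m,k}\,\rho^k.\tag{3.1}$$

If $\epsilon_{m_1g_F}$ is a positive constant, write it as $\kappa T(m_1)$. Comparing coefficients in (3.1) on each fibre gives $\epsilon_{lg_0}=\kappa E(l)$ for all $l\ge m_1$. Conversely, if $\epsilon_{lg_0}=\kappa E(l)$ for all $l\ge m_1$, then (3.1) gives $\epsilon_{mg_F}=\kappa T(m)>0$ for all $m\ge m_1$. This proves (I) and (II).

The last assertion holds because $E$ and $T$ are monic of degrees $d$ and $n$. ∎

## 4. Proof of Theorem 1.2

Here $\lambda=-1$, so $b\le1$. By Theorem 2.3, (2.8) holds. Since $\rho$ is unbounded, $b=-1/A$ and $A\le-1$.

Lemma 2.4 and (2.6) give $\epsilon_{(m-1)g_0}/\epsilon_{mg_0}=E(m-1)/E(m)$ for large $m$. So $\epsilon_{mg_0}/E(m)$ is eventually independent of $m$. Integrating over $M_0$ shows that the Hilbert polynomial of $L_0$ is a multiple of $E$. Its leading coefficient is given by Riemann–Roch, and thus
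$$\chi(M_0,L_0^m)=\frac{V}{d!}E(m),\qquad V=\int_{M_0}c_1(L_0)^d\ge1.$$

If $d=1$, taking $m=0$ gives $1-\operatorname{genus}(M_0)=V(-r-nA)\ge V$. Hence the genus is $0$, $V=1$ and $A=-1$.

If $d>1$, then $A=-1$ and $\chi(M_0,L_0^m)=V\binom{m+d}d$. As $c_1(M_0)>0$, Kodaira vanishing identifies this number with $\dim H^0(M_0,L_0^m)$ for $m\ge0$. Taking $m=0,1$ gives $V=1$ and $\dim H^0(M_0,L_0)=d+1$. By Kobayashi–Ochiai [11, Theorem 1.1], a compact connected $d$-dimensional complex manifold carrying an ample line bundle with these two properties is $\mathbb{CP}^d$.

In both cases $V=1$ gives $L_0\cong\mathcal O(1)$, and (2.8) gives $F=\log(1+c\rho)$. Linear projection identifies $\mathbb{CP}^n\setminus\mathbb{CP}^{r-1}$ with the total space of $\mathcal O(1)^{\oplus r}$. ∎

## 5. Proof of Proposition 1.3

Let $D=\{\xi\in\mathbb R^2:\xi_1>\xi_2^2\}$ and $\mathcal T=D+\sqrt{-1}\,\mathbb R^2$. The map $(z_1,z_2)\mapsto(2z_1-z_2^2,z_2)$ takes $\mathcal T$ onto the Siegel domain $\{\operatorname{Re}z_1>|z_2|^2\}$, so $\mathcal T$ is biholomorphic to the unit ball of $\mathbb C^2$. Transport to $\mathcal T$ the trivial line bundle of the ball, with metric $1-\|z\|^2$. Its Bergman functions are $(m-1)(m-2)$ for $m>2$.

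Put
$$S=\{(t,\vartheta):t>0,\ 0<\vartheta<4\pi,\ (1+t\cos\vartheta,\,t\sin\vartheta)\in D\},\qquad M_0=S\times\mathbb R^2,$$
and define $\Psi:M_0\to\mathcal T$ by $\Psi(t,\vartheta,\eta)=(1+t\cos\vartheta,\,t\sin\vartheta)+\sqrt{-1}\,\eta$. The manifold $M_0$ is contractible, so (ii) holds. The map $\Psi$ is a local diffeomorphism, and it is two-to-one outside a null set. Give $M_0$ the complex structure and the Hermitian line bundle pulled back by $\Psi$.

For $j=0,1,2$, the open set $\{j\pi<\vartheta<(j+2)\pi\}$ is mapped biholomorphically onto the tube over $D$ minus a ray. This base is connected and has convex hull $D$. Bochner's theorem [2] states that a holomorphic function on a tube with connected open base extends to the tube over the convex hull. So a holomorphic function on $M_0$ determines three holomorphic functions on $\mathcal T$. They coincide, because consecutive open sets overlap.

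Thus every holomorphic function on $M_0$ is a pull-back from $\mathcal T$, and pulling back doubles squared norms. Hence
$$\epsilon_{mg_0}=\tfrac12(m-1)(m-2)\qquad(m>2).$$
In particular (i) holds. For $F=-\log(1-\rho)$ the fibre metric is complete, and (3.1) gives $\epsilon_{mg_F}=\frac12\prod_{j=1}^n(m-j)$ for all $m>n$. ∎
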